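\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\as}{\operatorname{asdim}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assertion}{Assertion}
\newtheorem*{theoremprime}{Theorem $1'$}
\newtheorem*{corollary}{Corollary}
\title{On control functions of groups acting on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a quantitative form of the Bell--Dranishnikov theorem on graphs of groups.

\medskip
\noindent{\bf Theorem.} {\it Let $\pi$ be the fundamental group of a finite graph of groups whose vertex groups are finitely generated and have Assouad--Nagata dimension $\le n$ in the metric of $\pi$. Then for every $s\ge2$ the group $\pi$ is covered by $n+2$ families of $s$-disjoint sets of diameter $O(s\log s)$.}

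\medskip
\noindent With more families the logarithm can be replaced by any of its iterates. It cannot be removed: we construct an HNN extension of an undistorted free group of rank three which has infinite Assouad--Nagata dimension.
\end{abstract}

\maketitle

\section{Introduction}

Gromov's asymptotic dimension \cite{Gr} can be defined by colorings. An {\it $s$-chain} in a metric space is a finite sequence whose consecutive terms are at distance $\le s$. This gives the notions of an {\it $s$-connected} set and of an {\it $s$-component}. An {\it $(N,s,M)$-cover} of $X$ is a coloring of $X$ by $N$ colors in which every monochromatic $s$-chain has diameter $\le M$. A function $D$ is an {\it $n$-dimensional control function} of $X$ if $X$ has an $(n+1,s,D(s))$-cover for each $s\ge1$. We always take $D$ nondecreasing with $D(s)\ge s$. One has $\as X\le n$ if such a function exists. The (asymptotic) {\it Assouad--Nagata dimension} of $X$ is at most $n$ if $D$ can be taken linear \cite{DS}. The growth of $D$ carries information that $\as$ does not. For example, it bounds the compression of embeddings in Hilbert space \cite{Ga}.

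A finitely generated group is given a word metric, and {\it its subgroups are given the restricted metric}. For an undistorted subgroup this metric is equivalent to its own word metric.

Bell and Dranishnikov \cite{BD1}, \cite{BD2} proved that the fundamental group $\pi$ of a finite graph of groups satisfies $\as\pi\le\max\as G_v+1$. This was sharpened to
$$\as\pi\le\max\{\as G_v,\ \as G_e+1\}$$
by Dranishnikov \cite{Dr} for amalgamated products and by Tselekidis \cite{Ts} in general. To produce a cover at scale $s$, these proofs apply a union theorem once for each of about $s$ levels of the Bass--Serre tree. Thus the control function of the vertex groups is iterated about $s$ times, and a linear function becomes exponential. Linear control is known to survive in special situations, notably group extensions \cite{BDLM} and free products \cite{BH}.

We show that a bounded number of iterations suffices, with no loss of dimension and no restriction on the graph of groups (Theorems 1 and $1'$). Polynomial control therefore passes from the vertex groups to $\pi$, and linear control becomes $O(s\log s)$. If the dimension is allowed to go up by a constant, then $\log s$ can be replaced by any iterated logarithm (Theorem 2).

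The statement one would most like is that linear control is preserved, that is, that the theorem of \cite{BD2} holds for the Assouad--Nagata dimension. We disprove it. There is an HNN extension of an undistorted free group for which every control function, of any dimension, is at least a constant multiple of $s\log^*s$ (Theorem 3). Here and below logarithms have base $2$,
$$\ell_0(s)=s,\qquad \ell_{j+1}(s)=\max\{1,\log \ell_j(s)\},$$
and $\log^*s$ is the least $j$ with $\ell_j(s)=1$. Groups of finite asymptotic dimension and infinite Assouad--Nagata dimension were first found by Nowak \cite{No}, among wreath products. Our example is a graphical small cancellation group. By contrast, finitely generated graphical $C(3)$--$T(6)$ groups have finite Assouad--Nagata dimension \cite{BCGO}.

Several ideas come from outside dimension theory. The reduction in \S2 is a version of the deterministic coin tossing of Cole and Vishkin \cite{CV}, in a form close to the recursion for the interior point problem in \cite{BNSV}. The example is built on the shift graphs of Erd\H os and Hajnal \cite{EH}. Seymour \cite{Se} observed that these graphs have path decompositions with simple bags in spite of their large chromatic number.

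\section{Control functions}

We write $N_R(B)$ for the set of points at distance $\le R$ from some point of $B$. The next two facts are standard.

\begin{assertion}
If $B\subset X$ has an $(N,s+2R,M)$-cover, then $N_R(B)$ has an $(N,s,M+2R)$-cover.
\end{assertion}

\begin{proof}
Give each point the color of a point of $B$ within distance $R$ of it.
\end{proof}

\begin{assertion}
Let $X$ be partitioned into sets of diameter $\le M$ so that every set of diameter $\le 2Ns$ meets at most $N$ of them. Then $X$ has an $(N,s,M+2Ns)$-cover.
\end{assertion}

\begin{proof}
Let $A_i(x)$ be the set of members of the partition that meet the ball $B_{is}(x)$. Since $|A_0(x)|=1$ and $|A_N(x)|\le N$, there is $i=i(x)<N$ with $A_i(x)=A_{i+1}(x)$. Call this set $A(x)$ and color $x$ by $|A(x)|$. If $d(x,y)\le s$ and $i(x)\le i(y)$, then $A(x)\subset A_{i(y)+1}(y)=A(y)$. Hence $A(x)$ is constant along a monochromatic $s$-chain, and the chain lies within distance $Ns$ of one member of the partition.
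\end{proof}

Fix a scale $s$, and let $Y\subset X$ and $r\ge s$. Two points are {\it $r$-linked in $Y$} if they belong to an $s$-connected subset of $Y$ of diameter $\le r$. An {\it inner $(N,r,M)$-cover} of $Y$ is a coloring of $Y$ by $N$ colors in which every monochromatic sequence with consecutive terms $r$-linked in $Y$ has diameter $\le M$. Such a coloring is in particular an $(N,s,M)$-cover. It can be constructed separately on each $s$-component of $Y$.

The following proposition takes the place of the mapping cylinders of \cite{BD2} and of the Partition Theorem of \cite{Dr}.

\begin{proposition}
Let $n\ge1$ and let $u:X\to\R$ satisfy $|u(x)-u(y)|<1/(n+1)$ whenever $d(x,y)\le s$. Suppose that for each integer $\rho$
\begin{enumerate}
\item the set $W_\rho=\{\rho-1<u<\rho\}$ has an $(n,s,M)$-cover, and
\item the set $Y_\rho=\{|u-\rho|<1\}$ has an inner $(n+1,2M+s,M')$-cover.
\end{enumerate}
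Then $X$ has a partition into sets of diameter $\le M'+2M$ such that every set of diameter $\le s$ meets at most $n+1$ of them.
\end{proposition}

\begin{proof}
Number the colors on $W_\rho$ by $1,\dots,n$ and call the monochromatic $s$-components {\it cells}. A point at which $u$ is an integer is a cell by itself. Choose a point in each cell, and let $x^*$ be the chosen point in the cell of $x$. A {\it class} of $Y_\rho$ is a maximal monochromatic subset in which any two points are joined by a sequence of $(2M+s)$-links. Classes have diameter $\le M'$.

If $u(x)$ is an integer, put $\rho(x)=u(x)$. If $x\in W_\rho$ has color $j$, put $\rho(x)=\rho$ when $u(x)\ge\rho-1+j/(n+1)$, and $\rho(x)=\rho-1$ otherwise. The cell of $x$ is contained in $Y_{\rho(x)}$. Label $x$ by the integer $\rho(x)$ together with the class of $x^*$ in $Y_{\rho(x)}$. The points with a given label form a set of diameter $\le M'+2M$.

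Let $\diam A\le s$. Suppose first that $A\subset W_\rho$ for some $\rho$. Then $A$ meets at most one cell of each color. On the cell of color $j$ it has only one label, unless $u|_A$ takes values on both sides of the threshold $\rho-1+j/(n+1)$, in which case it has at most two. This happens for at most one $j$. So $A$ has at most $n+1$ labels.

Otherwise some integer $\rho$ lies weakly between two values of $u|_A$. Then $|u-\rho|<1/(n+1)$ on $A$, and so $\rho(x)=\rho$ on $A$. For $x,y\in A$, the union of their cells shows that $x^*$ and $y^*$ are $(2M+s)$-linked in $Y_\rho$. Hence the points $x^*$, $x\in A$, lie in at most one class of each color.
\end{proof}

\section{Profiles}

Fix a metric space $X$ and a scale $s$. A {\it profile of length $L$} is a sequence $b=(b_0\le b_1\le\dots\le b_L)$ of functions $X\to\Z$ such that
$$b_i(x)\le b_{i+1}(y)\qquad\text{whenever } d(x,y)\le s,\quad 0\le i<L.$$
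Its {\it spread} is $\sup(b_L-b_0)$. An integer $t$ {\it pierces} $b$ at $x$ if $b_1(x)\le t\le b_L(x)$. A set of integers {\it pierces $b$ on $Y$} if at each point of $Y$ one of them pierces $b$.

\begin{lemma}
Let $b$ be a profile of length $L$ with values in $[0,k]$, and let $u=(b_1+\dots+b_L)/L$. Then $|u(x)-u(y)|\le k/L$ whenever $d(x,y)\le s$. Every integer $\rho$ with $|u(x)-\rho|<1$ pierces $b$ at $x$.
\end{lemma}

\begin{proof}
We have $\sum_{i=1}^Lb_i(x)\le\sum_{i=2}^Lb_i(y)+k\le\sum_{i=1}^Lb_i(y)+k$. The second claim holds because $b_1(x)\le u(x)\le b_L(x)$ and both bounds are integers.
\end{proof}

Lemma 1 needs a length comparable with the range of the values. The next construction reduces that range to its logarithm.

Let $b$ have length $2L'+1$ and spread $<2^{k-1}$. The {\it rank} of an integer $t$ is the largest $\rho\le k$ such that $2^\rho$ divides $t$. For $0\le i\le L'$ consider the nested intervals
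$$I_i(x)=[\,b_{L'+1-i}(x),\ b_{L'+1+i}(x)\,],$$
and let $b_i'(x)$ be the largest rank of an integer in $I_i(x)$. If $d(x,y)\le s$, then $I_i(x)\subset I_{i+1}(y)$. Therefore $b'$ is a profile of length $L'$ with values in $[0,k]$. We call it the {\it derived profile} with parameter $k$. Note that the integers piercing $b$ at $x$ are those in $I_{L'}(x)$.

\begin{lemma}
Let $Y$ be $s$-connected, and suppose that a single integer $\rho$ pierces $b'$ on $Y$. Then a set of at most three multiples of $2^\rho$ pierces $b$ on $Y$.
\end{lemma}

\begin{proof}
For $x\in Y$ the interval $I_{L'}(x)$ contains a multiple of $2^\rho$, since $\rho\le b'_{L'}(x)$. If $d(x,y)\le s$, then $I_1(x)$ and $I_1(y)$ intersect, since both contain $I_0(x)$.

Let $\rho<k$. As $b_1'\le\rho$ on $Y$, none of the intervals $I_1(x)$, $x\in Y$, contains a multiple of $2^{\rho+1}$. Since $Y$ is $s$-connected, they all lie in one interval $J$ between consecutive multiples of $2^{\rho+1}$. Each $I_{L'}(x)$ meets $J$ and contains a multiple of $2^\rho$. So it contains an endpoint or the midpoint of $J$.

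Let $\rho=k$. For $x,y\in Y$ with $d(x,y)\le s$, the union $I_{L'}(x)\cup I_{L'}(y)$ is an interval of length $<2^k$. It contains only one multiple of $2^k$. Hence the same multiple serves for all points of $Y$.
\end{proof}

\section{Groups acting on trees}

In this section a finitely generated group $\Gamma$ acts without inversions and with finite quotient on a tree having at least one edge. We fix representatives for the orbits of vertices and of edges, and we make the following assumption, with $n\ge1$.

\medskip
\noindent$(*)$ {\it The function $D$ is an $n$-dimensional control function for the stabilizers of the chosen vertices, and an $(n-1)$-dimensional control function for the stabilizers of the chosen edges.}

\medskip
\noindent Put $E(x)=3D(7x)$, and let $E^q$ denote the $q$-th iterate of $E$.

Let $T$ be the barycentric subdivision of the tree, rooted at the midpoint $o$ of an edge. The {\it depth} of a vertex is its distance from $o$. Thus the vertices of even depth are the midpoints of the original edges. Let $\Delta$ be a finite subtree that contains $o$ and its images under the generators of $\Gamma$ and their inverses. For a vertex $v$ of $T$ put
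$$P_v=\{g\in\Gamma\mid v\in g\Delta\}.$$
This is a finite union of cosets $\Gamma_vg$, so it lies in a bounded neighborhood of $\Gamma_v$. Also $P_{gv}=gP_v$. Hence there is a constant $\lambda\ge\max\{1,\diam\Delta\}$ such that $P_v\subset N_\lambda(H_v)$ for every $v$, where $H_v$ is a left coset of one of the stabilizers in $(*)$. If $v$ has even depth, it is a coset of an edge stabilizer.

For $x\in\Gamma$ let $T(x,r)$ be the union of the trees $g\Delta$ with $d(x,g)\le r$. The trees $g\Delta$ and $h\Delta$ intersect when $d(g,h)=1$. Therefore $T(x,r)$ is a finite subtree contained in the $\lambda r$-neighborhood of $x\Delta$. Its vertex of least depth is an ancestor of all its vertices. Given positive integers $s$ and $L$, define
$$b_i(x)=-\min\{\operatorname{depth}v\mid v\in T(x,is)\},\qquad 0\le i\le L.$$
This is a profile on $\Gamma$ at scale $s$, of spread at most $\lambda Ls$. We call it the {\it depth profile}, and we put $R=Ls+\lambda$.

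\begin{lemma}
Let $Y\subset\Gamma$ be $s$-connected, and let $t\le0$ be an integer with $b_1\le t$ on $Y$. Then there is a vertex $v$ of depth $-t$ such that all points of $Y$ at which $t$ pierces $b$ lie in $N_R(H_v)$.
\end{lemma}

\begin{proof}
For $x\in Y$ the tree $T(x,s)$ has no vertex of depth less than $-t$. So all its vertices descend from a single vertex $v(x)$ of depth $-t$, where a vertex counts as its own descendant. If $d(x,y)\le s$, then $T(x,s)$ and $T(y,s)$ both contain $x\Delta$, and so $v(x)=v(y)$. Thus $v(x)=v$ is constant on $Y$. If $t\le b_L(x)$, then the tree $T(x,Ls)$ contains a descendant of $v$ and a vertex of depth $\le-t$. It therefore contains $v$, which means that $x\in N_{Ls}(P_v)$.
\end{proof}

\begin{lemma}
Suppose that a set of $q$ integers pierces the depth profile on $Y$, and let $r\ge R$. Then $Y$ has an inner $(n+1,r,E^q(r))$-cover. If the $q$ integers are even, then $Y$ has an inner $(n,r,E^q(r))$-cover.
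\end{lemma}

\begin{proof}
Let $N$ be $n+1$ or $n$ accordingly. We use induction on $q$; for $q=0$ the set $Y$ is empty. We may assume that $Y$ is $s$-connected and that the integers are nonpositive. Let $t$ be the largest of them. Then $b_1\le t$ on $Y$. By Lemma 3, the set $P$ of points of $Y$ at which $t$ pierces $b$ lies in $N_r(H)$, where $H=H_v$ has $D$ as an $(N-1)$-dimensional control function.

By induction, $Y\setminus P$ has an inner $(N,r,M)$-cover with $M=E^{q-1}(r)\ge r$. We use it to color the points of $Y\setminus N_{2r}(H)$, which we call {\it far}. On the remaining {\it near} points we use the $(N,M+2r,D(M+6r)+4r)$-cover of $N_{2r}(H)$ given by Assertion 1.

Consider a monochromatic sequence whose consecutive terms are $r$-linked in $Y$. A set of diameter $\le r$ that contains a far point misses $P$. So consecutive far terms are $r$-linked in $Y\setminus P$, and each run of far terms has diameter $\le M$. It follows that the near terms form an $(M+2r)$-chain. The whole sequence has diameter at most
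$$D(M+6r)+4r+2(M+r)\le D(7M)+8M\le E(M).\qedhere$$
\end{proof}

\begin{theorem}
Under the assumption $(*)$ there is a constant $C$ such that
$$s\mapsto E^8(Cs\log 2s)$$
is an $n$-dimensional control function of $\Gamma$.
\end{theorem}

\begin{proof}
Given $s_0\ge1$, we work at the scale $s=2(n+1)\lceil s_0\rceil$. For a positive integer $k$ put $L'=2(n+1)k$ and $L=2L'+1$. Take the least $k$ with $\lambda Ls<2^{k-1}$. Then $k=O(\log s)$, and so $R=Ls+\lambda\le Cs_0\log 2s_0$.

Let $b$ be the depth profile of length $L$, let $b'$ be its derived profile with parameter $k$, and let $u\ge0$ be the function that Lemma 1 associates with $b'$. Then $|u(x)-u(y)|\le1/(2n+2)$ whenever $d(x,y)\le s$. We check the hypotheses of Proposition 1.

By Lemma 1 the integer $\rho$ pierces $b'$ on $Y_\rho$, and hence on $W_\rho\subset Y_\rho$. By Lemma 2, on each $s$-component of either set the profile $b$ is pierced by three multiples of $2^\rho$. If $W_\rho$ is nonempty, then $\rho\ge1$, so these multiples are even. Lemma 4 with $r=R$ gives an $(n,s,M)$-cover of $W_\rho$ with $M=E^3(R)$. Lemma 4 with $r=2M+s\le E(M)$ gives an inner $(n+1,2M+s,M')$-cover of $Y_\rho$ with $M'=E^7(R)$.

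By Proposition 1 and Assertion 2, $\Gamma$ has an $(n+1,s_0,M'+2M+s)$-cover. Finally, $M'+2M+s\le4E^7(R)\le E^8(R)$.
\end{proof}

By deriving the profile several times we trade colors for smaller diameters.

\begin{theorem}
Under the assumption $(*)$ there is a constant $C$ such that, for all integers $j,s\ge1$, the group $\Gamma$ has a
$$\bigl(2\cdot3^j(n+1),\ s,\ E(C\,2^j\,s\,\ell_j(s))\bigr)\text{-cover.}$$
\end{theorem}

\begin{proof}
We may assume that $j\le\max\{1,\log^*s\}$, since for larger $j$ the claim gets weaker. Then $2^j\le2s$. Let $A\ge8$ be a large constant, and put
$$k_1=\lfloor A\ell_1(s)\rfloor,\qquad k_{i+1}=\lfloor\log k_i\rfloor+2.$$
Then $k_1\ge k_2\ge\dots\ge4$ and $k_i<2^{k_{i+1}-1}$. Since $A\ge\log A+3$, induction gives $k_i\le A\ell_i(s)$. Put $L_j=2k_j$ and $L_{i-1}=2L_i+1$, so that $L_0\le3\cdot2^jk_j$. If $A$ is large enough in terms of $\lambda$, then $\lambda L_0s\le6\lambda s^2k_1<2^{k_1-1}$.

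Let $b^{(0)}$ be the depth profile of length $L_0$. For $1\le i\le j$ let $b^{(i)}$ be the derived profile of $b^{(i-1)}$ with parameter $k_i$. The inequalities above give the required bounds on the spreads. Let $u$ be the function of Lemma 1 for $b^{(j)}$, and color $\Gamma$ by the parity of $\lfloor u\rfloor$. Since $u$ changes by at most $1/2$ over distance $s$, the integer $\lfloor u\rfloor$ is constant on each monochromatic $s$-component. It pierces $b^{(j)}$ there.

Suppose that we have a coloring such that on each monochromatic $s$-component $b^{(i)}$ is pierced by one integer. By Lemma 2, each component splits into three sets, on each of which $b^{(i-1)}$ is pierced by one integer. This gives a coloring of the same kind for $b^{(i-1)}$, with three times as many colors. After $j$ steps we have such a coloring for the depth profile, with $2\cdot3^j$ colors.

By Lemma 3, each monochromatic $s$-component now lies in some $N_R(H_v)$, where $R=L_0s+\lambda\le C2^js\,\ell_j(s)$. By Assertion 1 it has an $(n+1,s,E(R))$-cover. We refine the coloring by these covers.
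\end{proof}

\section{Graphs of groups}

Let $\pi$ be the fundamental group of a finite graph of groups with finitely generated vertex groups and at least one edge. Then $\pi$ is finitely generated, and \S3 applies to its action on the Bass--Serre tree. The edge groups need not be finitely generated. Forgetting the control function in Theorem 1, we recover the inequality $\as\pi\le\max\{\as G_v,\as G_e+1\}$ of \cite{Dr} and \cite{Ts}.

Every edge group is conjugate into a vertex group. So if the vertex groups have $n$-dimensional control functions, then $(*)$ holds with $n+1$ in place of $n$. If these functions are linear, or polynomial, then $D$, $E$ and $E^8$ can be taken of the same kind. Theorems 1 and 2 then give the following form of the main theorem of \cite{BD2}.

\begin{theoremprime}
If the vertex groups of $\pi$ have polynomial $n$-dimensional control functions, then $\pi$ has a polynomial $(n+1)$-dimensional control function. If the vertex groups have Assouad--Nagata dimension $\le n$, then
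\begin{enumerate}
\item $\pi$ has an $(n+1)$-dimensional control function $O(s\log s)$;
\item $\pi$ has an $n$-dimensional control function $O(s\log s)$, provided that the edge groups have Assouad--Nagata dimension $\le n-1$;
\item for every $j$, $\pi$ has a control function $O(s\,\ell_j(s))$ of some finite dimension;
\item for some $C$ and all $s\ge1$, $\pi$ has a $(C\,3^{\log^*s},\,s,\,C\,2^{\log^*s}s)$-cover.
\end{enumerate}
\end{theoremprime}

The next consequence is obtained by the method of \cite{Ga}. It applies, for example, when the vertex groups are undistorted and each of them is hyperbolic or abelian.

\begin{corollary}
If the vertex groups of $\pi$ have finite Assouad--Nagata dimension, then there are $c>0$ and a Lipschitz map $f$ of $\pi$ to Hilbert space such that $\|f(x)-f(y)\|\ge c\,d/\log^2d$ whenever $d=d(x,y)$ is large. In particular, $\pi$ has Hilbert space compression exponent $1$.
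\end{corollary}

\begin{proof}
For $i\ge1$ take an $(N,2^i,Ci2^i)$-cover, with $N$ and $C$ independent of $i$. Let $\phi_i(x)$ be the vector with coordinates $\max\{0,2^{i-1}-d(x,U)\}$, where $U$ runs over the monochromatic $2^i$-components. At most $N$ coordinates are nonzero, so $\phi_i$ is $\sqrt{2N}$-Lipschitz. Hence $f(x)=\bigoplus_i(\phi_i(x)-\phi_i(1))/i$ is Lipschitz. If $d(x,y)>(Ci+1)2^i$, then the coordinate of the component containing $x$ shows that $\|f(x)-f(y)\|\ge2^{i-1}/i$. Take the largest such $i$.
\end{proof}

\section{An HNN extension of a free group}

We now show that a factor growing with $\log^*s$ is unavoidable in Theorem $1'$. The notation of this section is independent of the previous ones.

\begin{theorem}
There is an HNN extension $\pi$ of the free group $F=F(a,b,c)$ in which $F$ is undistorted, and a constant $C$, with the following property. If $\pi$ has an $(N,s,Ks)$-cover with $K,s\ge1$, then
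$$\log^*s\le C(K+\log^*N).$$
In particular, $\pi$ has infinite Assouad--Nagata dimension, although its vertex group has Assouad--Nagata dimension one.
\end{theorem}

We recall the facts needed from graphical small cancellation theory. Let $\Theta$ be a graph with finite components, whose oriented edges are labeled by generators so that reduced paths read reduced words. It defines the group whose relators are the labels of the closed paths. A {\it piece} is a reduced path whose label is also read along another path in $\Theta$. Suppose that $\mu\le1/6$ and that every piece contained in a simple cycle $\gamma$ has length less than $\mu|\gamma|$. Then the following hold.

\begin{itemize}
\item[(S1)] Each component of $\Theta$ embeds isometrically in the Cayley graph.
\item[(S2)] Each word that is trivial in the group bounds a van Kampen diagram whose faces are labeled by simple cycles of $\Theta$ and whose interior arcs are pieces.
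\item[(S3)] The faces of such a diagram are embedded. If the diagram is a disc with more than one face, then it has at least two {\it shells}. A shell is a face that meets the boundary in a single arc and has at most three interior arcs.
\end{itemize}
For (S1) and (S2) see \cite{Ol}, \cite{Gru}, \cite{GS}. Statement (S3) is Greendlinger's lemma \cite[Chapter V, \S4]{LS}.

\subsection*{The graphs}
Fix $m\ge1$. Join two subsets of $\{1,\dots,m\}$ by an edge if one is obtained from the other by deleting its least or its greatest element. Let $\delta$ be the resulting path metric. Along a path from $x$ to $y$, the elements of $x$ that are never deleted form a {\it common run}, that is, a set of consecutive elements both of $x$ and of $y$. Therefore
\begin{equation}
\delta(x,y)\ge|x|+|y|-2\max\{|z|: z\text{ is a common run of $x$ and $y$}\}.
\end{equation}

For $0\le\tau\le m$ let $T_\tau$ be the following tree. Its vertices are the subsets having exactly half of their elements $\le\tau$. Its root is $\emptyset$, and the parent of $x$ is obtained by deleting both the least and the greatest element of $x$. We claim that
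\begin{equation}
d_{T_\tau}(x,y)\le\delta(x,y).
\end{equation}
Let $|x|=2i\ge|y|=2j$, and let the nearest common ancestor of $x$ and $y$ have $2r$ elements. A common run has at most $j$ elements on each side of $\tau$, and at most $r$ elements on one of the sides. So (1) gives $\delta(x,y)\ge2i-2r\ge i+j-2r=d_{T_\tau}(x,y)$.

Form a graph $G_m$ from the disjoint union of $T_0,\dots,T_m$ by adding a {\it vertical} edge from $x\in T_{\tau-1}$ to $y\in T_\tau$ whenever $\delta(x,y)\le2$. A vertical edge with $x=y$ is {\it short}. All other edges of $G_m$, including the edges of the trees, are {\it long}. The graph $G_m$ is connected and has at most $4^m$ vertices. Clearly,
\begin{equation}
\text{a path in $G_m$ from a copy of $x$ to a copy of $y$ has $\ge\delta(x,y)/2$ long edges.}
\end{equation}

\subsection*{The group}
Put $p=1000$ and $M=M_m=p\cdot32^m$. Label each edge of $G_m$ by a word
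$$a\,b^{e_1}a\,b^{e_2}\cdots a\,b^{e_q}a,$$
where $q=2p$ for a short edge and $q=2pm$ for a long edge. We call the powers $b^{e_i}$ {\it blocks}. There are at most $pm16^m\le M$ blocks, so we can choose all the exponents distinct and in $[M,2M)$. On each vertical edge replace the middle letter $a$ by $ata$, with $t$ directed from $T_{\tau-1}$ to $T_\tau$. Finally, replace each vertex of degree $d$ by a path labeled $c^{d-1}$, and attach the $d$ edges at distinct vertices of this path. Note that $d\le M$. Call the resulting labeled graph $\Theta_m$, and let $\pi$ be the group on $a,b,c,t$ defined by $\Theta=\bigsqcup_m\Theta_m$.

Reduced paths in $\Theta$ read reduced words. Each word $ab^ea$ occurs at most once in $\Theta$, so a piece contains no such word and no inverse of one. Hence a piece in $\Theta_m$ meets at most two blocks and has length $\le6M$. Every simple cycle in $\Theta_m$ has length $\ge2pM$. Thus (S1)--(S3) hold with $\mu=1/250$. We also note that a simple path in $\Theta_m$ which traverses $\beta\ge1$ blocks, and no part of any other block, has length between $\beta M$ and $4\beta M$.

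\begin{lemma}
The group $\pi$ is an HNN extension of $F$ with stable letter $t$.
\end{lemma}

\begin{proof}
Removing the $t$-edges from $\Theta_m$ leaves trees $V_0,\dots,V_m$, where $V_\tau$ comes from $T_\tau$ together with pendant halves of the adjacent vertical edges. For each $m$ and each $\tau\ge1$ choose one $t$-edge $e_0$ from $V_{\tau-1}$ to $V_\tau$. For every other $t$-edge $e$ between these trees, let $u_e$ and $v_e$ be the labels of the reduced paths from $e_0$ to $e$ in $V_{\tau-1}$ and in $V_\tau$. The trees $V_\tau$ and the chosen edges form a spanning tree of $\Theta_m$. Hence
$$\pi=\langle F,t\mid t^{-1}u_et=v_e\text{ for all }e\rangle.$$
The word $u_e$ contains the $p$ blocks of the pendant path leading to $e$. Each of them occurs once in $u_e$, and in no other $u_{e'}$. In a reduced product of the elements $u_e^{\pm1}$, cancellation cannot pass through such a block. Since $p\ge3$, a part of every factor survives. So the $u_e$ freely generate a subgroup of $F$, and likewise the $v_e$.
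\end{proof}

\begin{lemma}
If $P$ is a subpath without $t$-edges of a simple cycle $\gamma$ in $\Theta$, then $|P|\le\frac{20}{21}|\gamma|$.
\end{lemma}

\begin{proof}
The cycle $\gamma$ contains a $t$-edge, because the $V_\tau$ are trees. We may assume that $P$ is maximal. Then $P$ runs along half of a vertical edge, along the geodesic in some $T_\tau$ from $x$ to $y$, and along half of another vertical edge. The edges of $G_m$ that $\gamma$ traverses outside this geodesic form a path from $y$ to $x$, which begins and ends with these two vertical edges. Let $\beta$ be the number of blocks on this path. By (2) and (3), $\beta\ge pm\,d_{T_\tau}(x,y)$.

The two half-edges in $P$ contain at most $\beta/2$ blocks. So $P$ has at most $\beta/2+2pm\,d_{T_\tau}(x,y)\le5\beta/2$ blocks, while the rest $Q$ of $\gamma$ has at least $\beta/2$. Hence $|P|\le10\beta M\le20|Q|$.
\end{proof}

\begin{lemma}
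The subgroup $F$ is undistorted in $\pi$.
\end{lemma}

\begin{proof}
Let $w$ be a reduced word in $F$, and let $u$ be a geodesic word in $\pi$ for the same element. We show that $|w|\le50|u|$. Take a diagram for $wu^{-1}$ as in (S2). Both $w$ and $u$ are simple paths in it, the first because $F$ embeds in $\pi$ by Lemma 5. So the diagram is a string of discs and arcs, and it suffices to treat the case of a single disc.

We claim that each face $\Pi$ meets $w$ in a connected set. Otherwise a subpath $w'$ of $w$, which meets $\Pi$ only at its endpoints, bounds together with a subpath of $\partial\Pi$ a disc subdiagram $D'$ not containing $\Pi$. By (S3), the disc $D'\cup\Pi$ has a shell other than $\Pi$. The boundary arc of this shell lies in $w'$, so it has no $t$-edges. It takes up more than $1-3\mu>20/21$ of the perimeter of the shell, contrary to Lemma 6.

Let $S$ be the sum of the perimeters of the faces. The claim and Lemma 6 give $|w|\le\frac{20}{21}S$. Removing shells one at a time, we see that the interior arcs have total length $\le3\mu S$. Hence
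$$S\le|w|+|u|+6\mu S\le|u|+\left(\tfrac{20}{21}+\tfrac6{250}\right)S,$$
and so $|w|\le S\le50|u|$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
In view of Lemmas 5 and 7, only the inequality remains. Put $s_m=16pmM_m$. We may assume that $s\ge s_1$. Choose $m$ with $s_m\le s<s_{m+1}\le64s_m$. Then $\log^*s\le\log^*m+O(1)$. By (S1), an $(N,s,Ks)$-cover of $\pi$ gives one of $\Theta_m$. Put $k=\lfloor256K\rfloor+1$.

To each set $x=\{x_1<\dots<x_{2k}\}\subset\{1,\dots,m\}$ assign a point $\hat x\in\Theta_m$ on the path that replaces the vertex $x$ of $T_{x_k}$. Give $x$ the color of $\hat x$. For sets of any fixed size, call $y$ a {\it shift} of $x$ if it is obtained by adding an element greater than all those of $x$ and deleting the least element.

Let $y$ be a shift of a $2k$-set $x$. We can go from $\hat x$ along fewer than $m$ short edges to the copy of $x$ in $T_{x_{k+1}-1}$, and from there along one long edge to $\hat y$. This path has at most $4pm$ blocks, so $d(\hat x,\hat y)\le s_m\le s$.

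After $2k$ successive shifts we reach a set $z$ disjoint from $x$. Then $\delta(x,z)\ge4k$ by (1), and by (3)
$$d(\hat x,\hat z)\ge2k\cdot2pmM_m=ks_m/4>Ks.$$
Hence a monochromatic sequence of successive shifts has at most $2k$ terms. Recolor $x$ by the pair consisting of its color and the largest number of terms in such a sequence ending at $x$. We get a coloring of the $2k$-sets by $2kN$ colors which is {\it proper}: no set has the same color as one of its shifts.

We finish with the argument of Erd\H os and Hajnal. Suppose that the $i$-sets, $i\ge2$, are properly colored by $J$ colors. Color an $(i-1)$-set $x$ by the set of colors of all $x\cup\{h\}$ with $h>\max x$. If $y$ is a shift of $x$, then the color of $x\cup y$ occurs for $x$ and not for $y$. So this is a proper coloring by $2^J$ colors. A proper coloring of the $1$-sets needs $m$ colors. Therefore
$$\log^*m\le2k+\log^*(2kN)=O(K+\log^*N).\qedhere$$
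\end{proof}

For the group of Theorem 3, the best control function of dimension two lies between constant multiples of $s\log^*s$ and $s\log s$. We have not determined its order, and we do not know whether the factor $\log s$ in Theorem 1 can be replaced by a function of $\log^*s$ without raising the dimension. The associated subgroups in our example have infinite rank. We also do not know whether finiteness of the Assouad--Nagata dimension is preserved when the edge groups are finitely generated.

\end{document}
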